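\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Inscribed Tverberg-Type Partitions for Polytopes of Lower Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leiner and Simon asked how many generic points in $\R^d$ are needed to guarantee a division into $r$ subsets whose convex hulls contain the $r$ vertices, one in each hull, of a similar copy of a given polytope. We study this Tverberg-type problem when the dimension of the polytope may be smaller than $d$. For the regular $r$-gon we prove their conjecture that the number is exactly $(r-3)(d+1)+5$. For the regular simplex we show that the number is bounded independently of $d$: any $4r^2$ points in a Euclidean space of any dimension can be divided into $r$ subsets whose convex hulls contain $r$ equidistant points, and this is optimal up to the factor $4$. The polytopes whose number is bounded in $d$ are exactly the acute orthocentric simplices. We also obtain the exact numbers that Simon and Timofeyev predicted for prisms and antiprisms. The exact results come from a Borsuk--Ulam theorem for maps that are linear in some coordinates and merely continuous in the others, which requires no prime power hypothesis.
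\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}
\label{sec:1}

By Tverberg's theorem~\cite{T66}, whenever at least $t(r,d)=(r-1)(d+1)+1$ points are given in $\R^d$, they can be divided into $r$ parts whose convex hulls share a point. Such a division is called a Tverberg $r$-partition. The survey~\cite{BSo18} describes the theory that has grown around this result.

A smaller generic set has no Tverberg $r$-partition, and Leiner and Simon~\cite{LS21} proposed to look instead for points of the $r$ hulls that form a prescribed shape. Let $P$ be a polytope of dimension $k\geq1$ with $r$ vertices, and let $d\geq k$. A \textit{$P$-partition} of a finite set in $\R^d$ is a partition $A_1,\ldots,A_r$ for which some points $y_i\in\Conv(A_i)$ are the vertices of a polytope similar to $P$. A statement holds for \textit{generic} sets of $N$ points if it holds on an open dense subset of $(\R^d)^N$ of full measure.

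\begin{question}[{\cite[Question 1]{LS21}}]
\label{q:main}
What is the least number $N_{(P;d)}$ such that a generic set of that many points in $\R^d$ has a $P$-partition?
\end{question}

Leiner and Simon proved that $N_{(P_r;2)}=3r-4$ for the regular $r$-gon $P_r$. Simon and Timofeyev~\cite{ST21} extended this to higher dimensions by showing that $t(r,d)-d$ generic points suffice to inscribe some orbit polytope of any faithful, full-dimensional representation of a group of order $r$ in $\R^d$. Both results rest on Sarkaria's linear Borsuk--Ulam theorem~\cite{S2000}, which finds $(y_1,\ldots,y_r)$ in a prescribed \textit{linear} space of configurations. The similar copies of $P$ are in general cut out by quadratic equations, and the predictions in~\cite{LS21,ST21} that let $P$ take any orientation lie beyond the linear method. The present paper deals with these equations, and above all with the two cases of Question~\ref{q:main} singled out in~\cite{LS21}: regular polygons and regular simplices in a space of arbitrary dimension.

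\subsection{Regular polygons}

Leiner and Simon conjectured that $N_{(P_r;d)}=(r-3)(d+1)+5$ for all $d\geq2$; see~\cite[Section 4]{LS21}. They proved this when $d=2$ and, following an observation of Frick, when $r=3$. Otherwise their upper bounds are $(r-2)(d+1)+2$ for even $d$ and $t(r,d)-2$ for odd $d$. Our first result proves the conjecture.

\begin{theorem}
\label{thm:polygon}
Let $P$ be a regular $r$-gon, or more generally any convex $r$-gon with a rotational symmetry of order at least $3$. Then for every $d\geq2$,
$$N_{(P;d)}=(r-3)(d+1)+5.$$
Moreover, a generic set of fewer points has no $P$-partition.
\end{theorem}

\subsection{Regular simplices}

Let $\Delta_{r-1}$ denote the regular simplex with $r$ vertices. The case $r=3$ of Theorem~\ref{thm:polygon} reads $N_{(\Delta_2;d)}=5$ for all $d\geq 2$. It is shown in~\cite[Section 7]{LS21} that the topological proof of this fact breaks down for every $r\geq4$, and the linear method gives only bounds that grow with $d$. Nevertheless, the independence of the dimension persists for all $r$.

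\begin{theorem}
\label{thm:simplex}
Let $r\geq2$. Any $4r^2-6r+3$ points in a Euclidean space of any dimension can be partitioned into sets $A_1,\ldots,A_r$ so that, for some points $y_i\in\Conv(A_i)$, the distances $\|y_i-y_j\|$, $i\neq j$, are all equal. Moreover, for every $d\geq r-1$,
$$(r-1)^2+1\leq N_{(\Delta_{r-1};d)}\leq 4r^2-6r+3.$$
\end{theorem}

The first assertion needs no genericity, and the common distance may be zero. In $\R^{r-2}$ it must be zero, so there the conclusion is a Tverberg $r$-partition, which requires $t(r,r-2)=(r-1)^2+1$ points. Theorem~\ref{thm:simplex} is thus a dimension-free Tverberg theorem of optimal order. The no-dimension Tverberg theorem of Adiprasito, B\'ar\'any, Mustafa and Terpai~\cite{ABMT20} produces points that are approximately equal, whereas the conclusion here is exact.

We can also say precisely which polytopes behave in this way. A simplex with vertices $p_1,\ldots,p_r$ is \textit{acute orthocentric} if there are $a_1,\ldots,a_r>0$ with $\|p_i-p_j\|^2=a_i+a_j$ for all $i\neq j$; see~\cite{EHM05} for orthocentric simplices. For $r=3$ these are the acute triangles.

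\begin{theorem}
\label{thm:dichotomy}
If $P$ is an acute orthocentric simplex, then $N_{(P;d)}$ is bounded independently of $d$. For every other polytope $P$, one has $N_{(P;d)}\geq d+2$ for all $d\geq\dim P$.
\end{theorem}

In particular, a right or obtuse triangle shows that Theorem~\ref{thm:polygon} does not hold for all polygons.

\subsection{Summary of further examples}

The proof of Theorem~\ref{thm:polygon} also applies to families of polytopes whose proportions are left free. In~\cite{ST21} it is shown that $8n-6$ generic points in $\R^3$ suffice to inscribe some right prism, or some right antiprism, over a regular $n$-gon, and the true number is predicted to be $8n-8$; see~\cite[Section 4.3]{ST21}. This is the case $d=3$ of the following.

\begin{theorem}
\label{thm:prism}
Let $d\geq3$ and $n\geq3$. The least number of generic points in $\R^d$ that guarantees a partition inscribing a right prism, of unspecified height, over a regular $n$-gon is $(2n-4)(d+1)+8$. The same holds for right antiprisms, for all $n\geq2$.
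\end{theorem}

Let $r_1,\ldots,r_s\geq3$ and $\varepsilon\in\{0,1\}$. A \textit{multiprism} of type $(r_1,\ldots,r_s;\varepsilon)$ is an orthogonal product of regular polygons with $r_1,\ldots,r_s$ vertices and, if $\varepsilon=1$, of a segment. The sizes of the factors are arbitrary. It has dimension $k=2s+\varepsilon$ and $r=2^\varepsilon r_1\cdots r_s$ vertices.

\begin{theorem}
\label{thm:multi}
Suppose that $d\geq k$ and that $\gcd(r_1,\ldots,r_s)$ does not divide $2^s$. The least number of generic points in $\R^d$ that guarantees a partition inscribing a multiprism of type $(r_1,\ldots,r_s;\varepsilon)$ is $t(r,d)-kd+2s(s+\varepsilon)$.
\end{theorem}

For $d=k$ these are the values $t(r,d)-2s^2$ and $t(r,d)-2s(s+1)-1$ predicted in~\cite[Section 1]{LS21}.

These results do not answer Question~\ref{q:main} for every polytope. In particular, we do not determine the constant in Theorem~\ref{thm:simplex}, and we do not know whether the divisibility hypothesis of Theorem~\ref{thm:multi} is needed.

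\section{Semilinear Partitions}
\label{sec:2}

Theorems~\ref{thm:polygon}, \ref{thm:prism} and~\ref{thm:multi} follow from Theorem~\ref{thm:semi} below, together with the genericity statements of Section~\ref{sec:3}. They are deduced in Section~\ref{sec:4}. Theorems~\ref{thm:simplex} and~\ref{thm:dichotomy} need a different argument, given in Section~\ref{sec:5}.

We identify $N$ points of $\R^d$ with the affine map $f\colon\Delta_{N-1}\to\R^d$ that takes these values at the vertices $v_1,\ldots,v_N$. For a set $\F\subseteq(\R^d)^r$, an \textit{$\F$-partition} for $f$ is a tuple $(x_1,\ldots,x_r)$ of points of $\Delta_{N-1}$ with pairwise disjoint supports such that $(f(x_1),\ldots,f(x_r))\in\F$. Unused vertices can be added to any part, so such a tuple gives a partition of all $N$ points. Tverberg partitions correspond to the diagonal $D=\{(y,\ldots,y)\mid y\in\R^d\}$.

Throughout, $\dim$ denotes real dimension, and cohomology has coefficients in a ring $\Lambda$, either $\Z$ or $\Z_q$. The Euler class $e(U)\in H^{\dim U}(BG;\Lambda)$ of a complex representation $U$ of a finite group $G$ is the top Chern class of the associated bundle over $BG$. We allow $U=0$, with $e(U)=1$.

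\begin{theorem}
\label{thm:semi}
Let a finite group $G$ act on $[r]=\{1,\ldots,r\}$, and hence on $(\R^d)^r$ by $(g\cdot y)_i=y_{g^{-1}i}$. Let $S\subseteq(\R^d)^r$ be an invariant linear subspace containing $D$. Let $U$ be a complex representation of $G$ with $e(U)\neq0$, and let $\Phi\colon S\to U$ be continuous and equivariant. If
$$N\geq r(d+1)-\dim S+\dim U,$$
then every affine map $f\colon\Delta_{N-1}\to\R^d$ has a $\Phi^{-1}(0)$-partition.
\end{theorem}

For $U=0$ this is the linear statement used in~\cite{LS21,ST21}. The usual way to include nonlinear equations is to collect all the equations in one equivariant map to a representation $W\oplus U$, and to apply a theorem of Dold~\cite{Do83} or Volovikov~\cite{Vo96}. That would prove Theorem~\ref{thm:polygon} for prime $r$. When $r$ is not a prime power, however, no Sylow subgroup of $G$ is transitive on $[r]$, so each has a nonzero fixed vector in the space $W$ defined below and $e(W\oplus U)$ vanishes. We therefore treat the two kinds of equations separately. Convexity shows that the solution set of the linear equations is highly acyclic, and the Euler class is then needed only for $U$.

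\subsection{Configuration space}

Let $K=[r]^{\ast N}$ be the $N$-fold join of the discrete set $[r]$. We realize $K$ as the set of nonnegative $r\times N$ matrices $t=(t_{ij})$ whose entries sum to $1$ and which have at most one nonzero entry in each column. Its vertices are the matrix units $e_{ij}$, where $e_{ij}$ records that $v_j$ is placed in the $i$-th part. The group $G$ acts by permuting rows.

\subsection{Test space and test map}

Let $\mathbf 1=(1,\ldots,1)\in\R^r$ and
$$W=\big((\R^d)^r\oplus\R^r\big)\big/\big(S\oplus\R\mathbf 1\big),\qquad w=\dim W=r(d+1)-\dim S-1.$$
Define a linear map $L$ from $r\times N$ matrices to $W$ by letting $L(t)$ be the class of
$$\Big(\big(\textstyle\sum_j t_{ij}f(v_j)\big)_{i\in[r]},\ \big(\sum_j t_{ij}\big)_{i\in[r]}\Big).$$
Since $S$ contains $D$,
\begin{equation}
\label{eq:balance}
L(e_{1j})+\cdots+L(e_{rj})=0\qquad\text{for every } j.
\end{equation}

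The zero set $Z=\{t\in K\mid L(t)=0\}$ is a compact $G$-invariant polyhedron. If $t\in Z$, then every row of $t$ has sum $1/r$. The points $x_i=r\sum_jt_{ij}v_j$ therefore lie in $\Delta_{N-1}$, they have pairwise disjoint supports, and
$$y(t)=(f(x_1),\ldots,f(x_r))$$
lies in $S$. The map $y\colon Z\to S$ is continuous and equivariant, and we must find a zero of $\Phi\circ y$.

\subsection{Acyclicity of the zero set}

We use the convention that $\widetilde H^{-1}(A)\neq0$ exactly when $A$ is empty.

\begin{lemma}
\label{lem:acyclic}
$\widetilde H^i(Z;\Lambda)=0$ for all $i\leq N-w-2$.
\end{lemma}

The case $i=-1$ is an instance of B\'ar\'any's colorful Carath\'eodory theorem~\cite{B82}. Higher acyclicity results of this kind, for the colorful Carath\'eodory and Tverberg theorems, were proved by Wdowinski~\cite{Wd25}. He works with rational coefficients, while our Euler classes are torsion, so we include a direct proof. Its double projection is a familiar device from the Fourier--Sato transform~\cite{KS90} and from Agrachev's work on systems of quadrics; see~\cite{AL12}.

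\begin{proof}
We use cohomology with compact supports. All spaces below are locally compact and semialgebraic, so the sheaf-theoretic and singular theories agree. Two standard facts are needed.

First, let $A\subseteq K$ be a compact polyhedron and let $\widehat A=\{0\}\cup\{\lambda t\mid\lambda>0,\ t\in A\}$. The one-point compactification of $\widehat A$ is the suspension of $A$, so
\begin{equation}
\label{eq:cone}
H^n_c(\widehat A)\cong\widetilde H^{n-1}(A).
\end{equation}
Second, let $\pi\colon E\to B$ be a continuous map of locally compact Hausdorff spaces. If $H^n_c(\pi^{-1}(b))=0$ for all $b\in B$ and all $n<n_0$, then $H^n_c(E)=0$ for all $n<n_0$. This follows from the Leray spectral sequence with compact supports, since the stalk of $R^n\pi_!\Lambda$ at $b$ is $H_c^n(\pi^{-1}(b))$; see~\cite[Sections 2.5--2.6]{KS90}.

Fix an inner product on $W$ and put
$$E=\{(t,\xi)\in\widehat K\times W\mid\langle\xi,L(t)\rangle\geq0\}.$$
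The set $\widehat Z\times W$ is closed in $E$. Its complement projects to $\widehat K\setminus\widehat Z$, and the fibers are closed half-spaces, whose compactly supported cohomology is zero in every degree. The complement therefore has no compactly supported cohomology, and
\begin{equation}
\label{eq:shift}
H^n_c(E)\cong H^n_c(\widehat Z\times W)\cong H_c^{n-w}(\widehat Z)\cong\widetilde H^{n-w-1}(Z).
\end{equation}

Now project $E$ to $W$. The fiber over $\xi$ is $\widehat{K_\xi}$, where $K_\xi=\{t\in K\mid\langle\xi,L(t)\rangle\geq0\}$. Call a vertex $e_{ij}$ \textit{good} if it lies in $K_\xi$. Every point of $K_\xi$ has a positive entry at some good vertex. Shrinking its entries at the other vertices to zero and renormalizing deformation retracts $K_\xi$ onto the subcomplex spanned by the good vertices. By~\eqref{eq:balance}, every column contains a good vertex. This subcomplex is thus a join of $N$ nonempty finite sets, so it is $(N-2)$-connected. By~\eqref{eq:cone}, $H^n_c(\widehat{K_\xi})=0$ for $n<N$. Hence $H_c^n(E)=0$ for $n<N$, and the lemma follows from~\eqref{eq:shift}.
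\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $m=\dim U$. The hypothesis says that $N\geq w+m+1$, so $\widetilde H^i(Z)=0$ for $i\leq m-1$. In particular $Z$ is nonempty, which settles the case $m=0$.

Let $m>0$, and consider the Serre spectral sequence of $p\colon EG\times_GZ\to BG$. Since $Z$ is connected, $E_2^{m,0}=H^m(BG)$. The differentials into this position come from the rows $1,\ldots,m-1$, which vanish. So $p^*$ is injective in degree $m$, and $p^*e(U)\neq0$. If $\Phi\circ y$ had no zero, it would define a nowhere vanishing section of the bundle $EG\times_G(Z\times U)\to EG\times_GZ$. The Euler class of this bundle is $p^*e(U)$, a contradiction.
\end{proof}

\section{Genericity Conditions and Optimality}
\label{sec:3}

We first put the usual count of degrees of freedom in a form that applies to nonlinear families. The facts we need on the dimension of semialgebraic sets are in~\cite[Section 2.8]{BCR98}.

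\begin{lemma}
\label{lem:count}
Let $\F\subseteq(\R^d)^r$ be semialgebraic. If $N<r(d+1)-\dim\F$, then a generic affine map $f\colon\Delta_{N-1}\to\R^d$ has no $\F$-partition.
\end{lemma}

\begin{proof}
We may assume $N\geq r$. Fix a partition of $[N]$ into nonempty sets $A_1,\ldots,A_r$ and indices $j_i\in A_i$. There are finitely many such choices. Consider the maps $f$ with an $\F$-partition in which $x_i$ is supported in $A_i$ and has positive weight at $v_{j_i}$. The points $f(v_{j_i})$ are rational functions of the tuple $(f(x_i))_i\in\F$, of the weights, and of the remaining $N-r$ points $f(v_j)$. These maps thus form a semialgebraic set of dimension at most
$$\dim\F+(N-r)+(N-r)d<Nd.$$
Its closure has the same dimension, and so is nowhere dense and of measure zero.
\end{proof}

Taking $\F=D$ recovers the fact that a generic set of fewer than $t(r,d)$ points has no Tverberg $r$-partition. The lemma also excludes degenerate solutions in Theorem~\ref{thm:semi}.

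\begin{proposition}
\label{prop:exact}
In the setting of Theorem~\ref{thm:semi}, suppose that $\F$ is a dense semialgebraic subset of $\Phi^{-1}(0)$ with $\dim\F=\dim S-\dim U$. Then a generic set of $r(d+1)-\dim\F$ points in $\R^d$ has an $\F$-partition, and a generic set of fewer points has none.
\end{proposition}

\begin{proof}
The second claim is Lemma~\ref{lem:count}. For the first, Theorem~\ref{thm:semi} gives an $\overline\F$-partition. Since $\dim(\overline\F\setminus\F)<\dim\F$, Lemma~\ref{lem:count} shows that a generic set has no $(\overline\F\setminus\F)$-partition.
\end{proof}

\begin{corollary}
\label{cor:homothet}
$N_{(P;d)}\leq t(r,d)-1$ for every polytope $P$ with $r\geq2$ vertices and every $d\geq\dim P$.
\end{corollary}

\begin{proof}
Let $p_1,\ldots,p_r\in\R^d$ be the vertices of $P$. Take $G$ trivial, $U=0$ and $S=\{(a+\lambda p_i)_i\mid a\in\R^d,\ \lambda\in\R\}$, and let $\F\subset S$ be given by $\lambda\neq0$.
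\end{proof}

For polytopes of dimension at least $3$, the count of Lemma~\ref{lem:count} is not sharp. Nearly flat point sets give a better lower bound.

\begin{proposition}
\label{prop:flat}
If $P$ is a $k$-dimensional polytope with $r$ vertices and $1\leq k\leq d$, then
$$N_{(P;d)}\geq t(r,d)-k(d-k+1).$$
\end{proposition}

\begin{proof}
Let $p_1,\ldots,p_r\in\R^k$ be the vertices of $P$, and write points of $\R^d$ as $y=(y',y'')\in\R^{k-1}\times\R^{d-k+1}$. Let $\F$ consist of the tuples $(y_i)_i$ for which $y_1'=\cdots=y_r'$ and $y_i''=h(p_i)$ for some affine map $h$. This is a linear space of dimension $d+k(d-k+1)$.

Suppose that $N<t(r,d)-k(d-k+1)$. By Lemma~\ref{lem:count}, there is a closed ball $B\subset(\R^d)^N$ of positive radius none of whose members has an $\F$-partition. Let $T_\delta(y',y'')=(y',\delta y'')$ for $\delta>0$. We claim that for small $\delta$ no member of $T_\delta B$ has a $P$-partition. This suffices, since $T_\delta B$ has nonempty interior.

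Otherwise, along a sequence $\delta\to0$, we find members of $B$ and points $y_1,\ldots,y_r$ in the convex hulls of disjoint subsets of them with
$$T_\delta y_i=b+\lambda Qp_i,$$
where $\lambda>0$ and $Q\colon\R^k\to\R^d$ is a linear isometric embedding. There is a unit vector $u\in\R^k$ with $(Qu)'=0$, and then
$$\lambda\langle p_i-p_j,u\rangle=\langle T_\delta y_i-T_\delta y_j,Qu\rangle=\delta\,\langle y_i''-y_j'',(Qu)''\rangle=O(\delta).$$
The width of $P$ in every direction is bounded below, so $\lambda=O(\delta)$ and $y_i'-y_j'\to0$. Also, $y_i''$ is an affine function of $p_i$, which is a closed condition. Passing to a subsequence along which the point sets and the convex coefficients converge, we get an $\F$-partition of a member of $B$, a contradiction.
\end{proof}

\section{Regular Polygons and Their Products}
\label{sec:4}

For $c,c'\in\C^d$ write $c\cdot c'=\sum_jc_jc_j'$, with no conjugation. Then $c\cdot c=0$ if and only if $\re c$ and $\im c$ are orthogonal and of equal length. If moreover $c\neq0$, then $p\mapsto\re(pc)$ is a similarity of $\C$ onto a plane in $\R^d$, and every linear similarity of $\C$ into $\R^d$ has this form.

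Let $\mu_q\subset\C$ be the group of $q$-th roots of unity. The character $\zeta\mapsto\zeta^j$ has Euler class $jx$, where $x$ generates $H^2(B\mu_q;\Z)$, and $x^n$ generates $H^{2n}(B\mu_q;\Z)\cong\Z_q$ for every $n\geq1$. In each example below, the parts are indexed by the vertices of the polytope.

\subsection{Regular polygons}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
Place $P$ in $\C$ so that its vertex set $V$ is invariant under $G=\mu_q$, with $q\geq3$. Let $S$ consist of the tuples
$$y_p=a+\re(pc)\quad(p\in V),\qquad a\in\R^d,\ c\in\C^d.$$
As $V$ affinely spans the plane, $y$ determines $(a,c)$, and $\dim S=3d$. An element $\zeta\in G$ fixes $a$ and sends $c$ to $\zeta^{-1}c$. So $\Phi(y)=c\cdot c$ is an equivariant map to the character $U$ given by $\zeta\mapsto\zeta^{-2}$, and $e(U)=-2x\neq0$ because $q\geq3$.

The set $\F$ of labeled similar copies of $P$ is given by $c\cdot c=0$ and $c\neq0$. It is dense in $\Phi^{-1}(0)$. It is parametrized by $a$, an orthonormal $2$-frame and a positive scale, so its dimension is $d+(2d-3)+1=3d-2$. Proposition~\ref{prop:exact} applies and gives the number $r(d+1)-3d+2=(r-3)(d+1)+5$.
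\end{proof}

\subsection{Multiprisms}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $V=\mu_{r_1}\times\cdots\times\mu_{r_s}$, with a further factor $\{\pm1\}$ if $\varepsilon=1$. Let $S$ consist of the tuples
$$y_{(p_1,\ldots,p_s,\pm1)}=a+\sum_{j=1}^s\re(p_jc_j)\pm v,\qquad a,v\in\R^d,\ c_j\in\C^d,$$
where $v$ is omitted if $\varepsilon=0$. Thus $\dim S=(k+1)d$. Put $q=\gcd(r_1,\ldots,r_s)$, and let $G=\mu_q^s$ act on $V$ by multiplication in the first $s$ coordinates. Let $\Phi$ have the complex components
$$c_i\cdot c_j\ \ (i\leq j),\qquad c_i\cdot\overline{c_j}\ \ (i<j),\qquad c_j\cdot v\ \ (\text{if }\varepsilon=1).$$
There are $s(s+\varepsilon)$ of these, and each transforms under $G$ by a character. So $\Phi$ is an equivariant map to a sum of characters $U$ with
$$e(U)=\pm\,2^s\prod_{j}x_j^{1+\varepsilon}\prod_{i<j}(x_i^2-x_j^2),$$
where $x_j$ is the class $x$ of the $j$-th factor. Take $\Lambda=\Z_q$. Each $H^n(B\mu_q;\Z_q)$ is free of rank one, so by the K\"unneth formula the monomials in $x_1,\ldots,x_s$ are linearly independent over $\Z_q$. The monomial $\prod_jx_j^{2(s-j)+1+\varepsilon}$ occurs in $e(U)$ with coefficient $\pm2^s$. Since $q\nmid2^s$, we have $e(U)\neq0$.

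The map $\Phi$ vanishes exactly when the $k$ vectors $\re c_j,\im c_j,v$ are pairwise orthogonal and $\|\re c_j\|=\|\im c_j\|$ for all $j$. The zeros for which all these vectors are nonzero form the set $\F$ of labeled multiprisms. It is dense in $\Phi^{-1}(0)$, because $d\geq k$ leaves room to replace vanishing factors by small orthogonal ones. It is parametrized by $a$, an orthonormal $k$-frame and $s+\varepsilon$ positive scales, so
$$\dim\F=d+kd-\binom{k+1}{2}+s+\varepsilon=(k+1)d-2s(s+\varepsilon)=\dim S-\dim U.$$
Proposition~\ref{prop:exact} gives the number $r(d+1)-\dim\F=t(r,d)-kd+2s(s+\varepsilon)$.
\end{proof}

\subsection{Prisms and antiprisms}

\begin{proof}[Proof of Theorem~\ref{thm:prism}]
Prisms are the case $s=\varepsilon=1$ of Theorem~\ref{thm:multi}. For antiprisms, let $V=G=\mu_{2n}$ and let $S$ consist of the tuples
$$y_p=a+\re(pc)+p^nv\quad(p\in V),\qquad a,v\in\R^d,\ c\in\C^d.$$
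Here $\dim S=4d$. The components of $\Phi=(c\cdot c,\ c\cdot v)$ transform by the characters $\zeta^{-2}$ and $\zeta^{-n-1}$. Hence $e(U)=2(n+1)x^2=2x^2$, which is nonzero in $H^4(BG;\Z)\cong\Z_{2n}$ since $n\geq2$. The labeled right antiprisms are the zeros of $\Phi$ with $c\neq0$ and $v\neq0$. As before they are dense among all zeros, and they form a set of dimension $4d-4$. Proposition~\ref{prop:exact} gives the number $2n(d+1)-4d+4=(2n-4)(d+1)+8$.
\end{proof}

\section{Regular Simplices}
\label{sec:5}

We solve the equations of a regular simplex in two stages. The first stage arranges that the squared distances have the form $\alpha_i+\alpha_j$. This condition is affine in each point separately, which allows a minimization argument in the manner of B\'ar\'any~\cite{B82} and Roudneff~\cite{Ro01}. The second stage makes the $\alpha_i$ equal. The plan of first removing off-diagonal terms and then equalizing the diagonal resembles the use of Tverberg's theorem for quantum codes by Knill, Laflamme and Viola~\cite{KLV00}.

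\subsection{Orthocentric partitions}

\begin{lemma}
\label{lem:ortho}
Let $R\geq3$ and $N\geq R(R-1)+1$. For every $d$ and every affine map $f\colon\Delta_{N-1}\to\R^d$, there are points $x_1,\ldots,x_R\in\Delta_{N-1}$ with pairwise disjoint supports, and real numbers $\alpha_1,\ldots,\alpha_R$, such that $z_i=f(x_i)$ satisfy
$$\|z_i-z_j\|^2=\alpha_i+\alpha_j\qquad\text{for all } i\neq j.$$
\end{lemma}

\begin{proof}
Give the real symmetric $R\times R$ matrices the trace inner product. Let $\mathcal M$ be the subspace of matrices with zero diagonal and zero row sums, and let $\Pi$ be the orthogonal projection onto $\mathcal M$. The complement $\mathcal M^\perp$ is spanned by the diagonal matrices and the matrices $e_i\mathbf 1^T+\mathbf 1e_i^T$.

For a tuple $(x_1,\ldots,x_R)$ with pairwise disjoint supports, let $\Gamma=(\langle z_i,z_j\rangle)$ be the Gram matrix of the points $z_i=f(x_i)$. It suffices to find a tuple with $\Pi\Gamma=0$. Indeed, there are then numbers $b_i$ with $\Gamma_{ij}=b_i+b_j$ for all $i\neq j$, and we can take $\alpha_i=\Gamma_{ii}-2b_i$.

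These tuples form a nonempty compact set. Among those that minimize $\|\Pi\Gamma\|^2$, choose one whose supports have the least total size.

\smallskip
\textit{Each support has at most $R-1$ vertices.} Suppose that the support of $x_i$ has at least $R$. The vectors $\delta\in\R^N$ that are supported there and have coordinate sum zero form a space of dimension at least $R-1$. Put $u=\sum_j\delta_jf(v_j)$. The requirement that $\langle u,z_l\rangle$ take the same value $\beta$ for all $l\neq i$ amounts to $R-2$ linear equations on $\delta$, so it has a solution $\delta\neq0$. Replacing $x_i$ by $x_i+\tau\delta$ changes $\Gamma$ by $\tau\beta(e_i\mathbf 1^T+\mathbf 1e_i^T)$ plus a diagonal matrix, and so leaves $\Pi\Gamma$ unchanged. Increasing $\tau$ from $0$ until a coordinate of $x_i+\tau\delta$ on the support first vanishes gives a minimizer with smaller total support. This contradicts our choice.

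\smallskip
\textit{The minimum is zero.} Since $N>R(R-1)$, some vertex $v$ of $\Delta_{N-1}$ lies in none of the supports. Suppose that $M=\Pi\Gamma\neq0$, and put $w_i=\sum_lM_{il}z_l$. The columns of $M$ sum to zero, so $\sum_iw_i=0$. Moreover $\sum_i\langle z_i,w_i\rangle=\langle M,\Gamma\rangle=\|M\|^2$. Therefore
$$\sum_{i=1}^R\langle f(v)-z_i,w_i\rangle=-\|M\|^2<0,$$
and some term of this sum, say the $i$-th, is negative. Replace $x_i$ by $(1-\tau)x_i+\tau v$, which keeps the supports disjoint. The derivative of $\|\Pi\Gamma\|^2$ at $\tau=0$ is
$$2\langle M,\dot\Gamma\rangle=4\sum_{l\neq i}M_{il}\langle f(v)-z_i,z_l\rangle=4\langle f(v)-z_i,w_i\rangle<0.$$
This contradicts minimality.
\end{proof}

The conclusion of the lemma passes to convex combinations with disjoint supports. For a probability vector $\lambda$ on $[R]$, write
$$z(\lambda)=\sum_i\lambda_iz_i,\qquad\alpha(\lambda)=\sum_i\lambda_i^2\alpha_i.$$
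If $c\in\R^R$ has coordinate sum zero, then
$$\Big\|\sum_ic_iz_i\Big\|^2=-\sum_{i<j}c_ic_j\|z_i-z_j\|^2=-\sum_i\alpha_ic_i\sum_{j\neq i}c_j=\sum_i\alpha_ic_i^2.$$
Taking $c=\lambda-\lambda'$ gives
\begin{equation}
\label{eq:merge}
\|z(\lambda)-z(\lambda')\|^2=\alpha(\lambda)+\alpha(\lambda')\qquad\text{whenever $\lambda$ and $\lambda'$ have disjoint supports.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $R=2r-1$, so that $N=4r^2-6r+3$ equals $R(R-1)+1$. Apply Lemma~\ref{lem:ortho}, and relabel so that $\alpha_1\leq\cdots\leq\alpha_{2r-1}$. For $1\leq i<r$ we have $\alpha_i\leq\alpha_r\leq\alpha_{r+i}$. By the intermediate value theorem, some probability vector $\lambda^i$ supported in $\{i,r+i\}$ has $\alpha(\lambda^i)=\alpha_r$. Let $\lambda^r$ be the point mass at $r$. The points $y_i=z(\lambda^i)$ lie in the convex hulls of pairwise disjoint subsets of the given set. By~\eqref{eq:merge}, $\|y_i-y_j\|^2=2\alpha_r$ for all $i\neq j$. This proves the first assertion.

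If $N<t(r,d)$, then a generic set of $N$ points has no Tverberg $r$-partition, so the common distance is positive and $N_{(\Delta_{r-1};d)}\leq N$. If $N\geq t(r,d)$, the same bound follows from Corollary~\ref{cor:homothet}. The lower bound is Proposition~\ref{prop:flat} with $k=r-1$, since
\[t(r,d)-(r-1)(d-r+2)=(r-1)^2+1.\qedhere\]
\end{proof}

\subsection{Polytopes with dimension-free bounds}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $P$ be an acute orthocentric simplex, scaled so that $\max_ia_i=1$. Put $n_i=\lceil1/a_i\rceil$ and $n=n_1+\cdots+n_r$. Given $4n^2$ points, Theorem~\ref{thm:simplex} provides $z_1,\ldots,z_n$ in the convex hulls of disjoint subsets, with all squared distances equal to some $2\alpha\geq0$. Divide $[n]$ into blocks of sizes $n_1,\ldots,n_r$. On the probability vectors supported in the $i$-th block, the sum of the squared coordinates takes every value in $[1/n_i,1]$. Choose such a vector $\lambda^i$ for which this sum is $a_i$. By~\eqref{eq:merge},
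$$\|z(\lambda^i)-z(\lambda^j)\|^2=\alpha(a_i+a_j)\qquad\text{for all } i\neq j.$$
This is a $P$-partition if $\alpha>0$, and a Tverberg $r$-partition if $\alpha=0$. The latter is generically impossible when $4n^2<t(r,d)$, and otherwise Corollary~\ref{cor:homothet} applies. Hence $N_{(P;d)}\leq4n^2$ for all $d\geq r-1$.

Conversely, suppose that generic sets of $N\leq d+1$ points in $\R^d$ have $P$-partitions. The standard basis $e_1,\ldots,e_N$ of $\R^N$ spans an affine space of dimension $N-1$, which we embed isometrically in $\R^d$. This configuration is a limit of configurations with $P$-partitions. Passing to a subsequence, the inscribed copies of $P$ converge to points $y_1,\ldots,y_r$ in pairwise disjoint faces of $\Conv(e_1,\ldots,e_N)$. As vectors in $\R^N$, the $y_i$ are nonzero and pairwise orthogonal, so
$$\|y_i-y_j\|^2=\|y_i\|^2+\|y_j\|^2>0\qquad\text{for all } i\neq j.$$
The limit is therefore an acute orthocentric simplex. It is not a single point, so it is similar to $P$.
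\end{proof}

\subsection{A question on regular simplices}

The lower bound of Proposition~\ref{prop:flat} is attained by all regular polygons, by Theorem~\ref{thm:polygon}. For regular simplices, our upper bound exceeds it by a factor that tends to $4$, and this factor comes from using $2r-1$ parts in the first stage.

\begin{question}
Is $N_{(\Delta_{r-1};d)}=(r-1)^2+1$ for all $r\geq4$ and all $d\geq r-1$?
\end{question}

\end{document}
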